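# The Limits of Bliss: When Iterative Voting Improves Social Welfare

Claude

*Autonomous unpublished manuscript*

## Abstract

The expected additive dynamic price of anarchy (EADPoA) measures the welfare lost when the truthful plurality winner is replaced by the worst equilibrium that strategic agents can reach. It is known to be $-\Omega(1)$ under impartial culture for a fixed number $m$ of alternatives. For other distributions, its order in the number $n$ of agents has been studied for $m=3$. We first prove that for every $m$ and every i.i.d. preference distribution it equals $A\sqrt n+B_n+O(n^{-1/2})$, with explicit $A$ and explicit periodic $B_n$. We then let $m$ grow under impartial culture and prove that the EADPoA changes sign at a sharp threshold in $n$. The threshold is a constant times $m\ln m$ for Borda utilities and about $1.09\,m^2\ln m$ for veto utilities.

## 1 Introduction

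Agents who can see a running tally often revise their ballots. Iterative voting [Meir et al., 2010] models this behavior: agents change their votes one at a time until nobody can obtain a better winner.

Brânzei et al. [2013] compared the welfare of the resulting winner with that of the truthful one in the worst case. Kavner and Xia [2021] made the comparison on average. They proved that under impartial culture (IC), with $m$ fixed, even the worst reachable equilibrium improves expected welfare by $\Omega(1)$, and they asked what happens under other distributions. The strongest later result we know of [Kavner and Xia, 2024] gives orders of growth for three alternatives and distributions of full support. This leaves a general question:

> *For which electorates does iterative voting improve welfare, and by how much?*

### 1.1 Our Contributions

Theorem 1 determines the EADPoA up to an additive $O(n^{-1/2})$ for **every fixed $m$, every utility vector, and every distribution of rankings**. Full support is not required, so single-peaked and spatial models are included. Under IC, the bound $-\Omega(1)$ becomes
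$$\mathrm{EADPoA}=-\eta\, e_m\sqrt{\frac{m-2}{2\pi}}+O(n^{-1/2}). \tag{1}$$
Here $e_m$ is the expected maximum of $m$ independent standard normal variables, and $\eta$ is the average utility gap $u_i-u_j$ over $2\le i<j\le m$.

Theorem 2 removes the assumption that $m$ is fixed. Under IC it gives an asymptotic formula throughout the range $n=\Omega(m\ln m)$ and locates a **sharp threshold** $n^*$. The worst equilibrium is better in expectation than the truthful winner above $n^*$, and worse below it.

**Techniques.** We arrange the potential winners in a queue on which a best response acts by a move-to-front operation. This lets us analyze ties among three or more alternatives (Lemmas 2 and 3). For fixed $m$, we sum a local expansion of the multinomial distribution over polyhedral cones. For growing $m$, we prove an exact identity for the distribution of the queue's length (Lemma 7), which shows that the length is nearly geometric. Two-way ties help and all larger ties hurt, and the threshold is where these effects balance.

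### 1.2 Related Work and Discussions

**Iterative voting.** We take three ideas from Kavner and Xia [2021]: partitioning by potential winners, conditioning on top choices, and the fact that a two-way tie is resolved by majority. Reyhani and Wilson [2012] showed that the set of potential winners can only shrink. Lemma 1 restates these basic facts about the dynamics in a convenient form, and we do not claim it as new.

Reachability of equilibria is NP-complete in general [Rabinovich et al., 2015]. Mousseau et al. [2025] study possible and necessary iterative winners, both computationally and under impartial cultures. Weigel et al. [2026] study a different, synchronous dynamics.

**Ties and near-maxima.** Xia [2021] determined the order of tie probabilities for fixed $m$. Caizergues et al. [2025] obtained expansions with parity effects for Condorcet winner probabilities. Our summation method is a case of the classical Edgeworth and Euler–Maclaurin method [Bhattacharya and Ranga Rao, 1976].

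Claim 2 is a standard maximum-load estimate [cf. Raab and Steger, 1998]. Geometric laws for near-maxima of independent samples appear in Pakes and Steutel [1997], and Gnedin et al. study ties for the maximum in occupancy problems. We need such a law with small relative error even when ties are rare. The Gaussian description of majority margins goes back to Guilbaud [1952].

## 2 Preliminaries

**Basic setting.** There are $m\ge3$ alternatives $[m]$ and a profile $P$ of $n$ strict rankings. The score $s(a)$ is the number of votes for $a$. Plurality breaks ties toward the smaller index, so the winner maximizes the *adjusted score* $\tilde s(a)=s(a)-a/m$.

We say $a$ *beats* $b$ if more agents prefer $a$ to $b$ than $b$ to $a$, or if the numbers are equal and $a<b$. The *Condorcet loser* of a set, if there is one, is the member beaten by all other members.

**Rank-based utility.** Fix $u_1\ge\dots\ge u_m\ge0$ with $u_1>u_m$. An agent receives $u_i$ from her $i$-th ranked alternative. The social welfare $\mathrm{SW}_a$ is the total utility of $a$.

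**Iterative plurality voting.** The *potential winners* are the alternatives with $\tilde s(a)>\max_b\tilde s(b)-1$. Listed by decreasing adjusted score, they form the *queue* $Q=(c_1,\dots,c_K)$.

We use the direct best responses of Kavner and Xia [2021]. Voting starts truthfully. In one step, an agent voting for $x\ne c_1$ switches to her favorite member of $Q\setminus\{x\}$, provided it is not $c_1$. Each step raises the largest adjusted score, so the process ends in an equilibrium. Let $\mathrm{EW}(P)$ be the set of winners of reachable equilibria. Outside arguments about the dynamics, $Q$ and $K$ refer to the truthful votes.

**Example 1.** Scores $(4,5,5,3)$ give the queue $(2,3,1)$. Moving a vote from $4$ to $1$ gives $(1,2,3)$. Moving it instead from $4$ to $3$ gives $(3,2)$.

**Definition 1** (Kavner and Xia [2021])**.** The *adversarial loss* is
$$D^+(P)=\mathrm{SW}_{c_1}-\min_{a\in \mathrm{EW}(P)}\mathrm{SW}_a .$$
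When rankings are drawn independently from a distribution $\mu$, we set $\mathrm{EADPoA}=\mathbb E[D^+(P)]$. IC is the case of uniform $\mu$.

**Equilibrium winners.** Let $W$ be the initial set of potential winners. An *outsider* is an agent whose top choice is not in $W$. The next three lemmas are proved in Appendix A.1.

**Lemma 1.** (a) A step from $x$ to $c_i$ turns the queue into $(c_i,c_1,\dots,c_{i-1})$, with $x$ deleted if it appears. (b) If initially $K\ge2$, the final queue has at least two members, and its first member beats the others.

Call $P$ *rich* if both of the following hold:

- For all distinct $x,y\in W$, some agent ranks $x$ first and ranks $y$ highest in $W\setminus\{x\}$.
- Each $y\in W$ is the favorite in $W$ of at least $K^2$ outsiders.

**Lemma 2.** If $K\ge3$ and $P$ is rich, then $\mathrm{EW}(P)$ is $W$ with its Condorcet loser, if any, removed.

**Lemma 3.** Suppose $K=3$, the set of rankings occurring in $P$ is $S$, and each occurs at least three times. Then $\mathrm{EW}(P)$ depends only on $S$, $Q$, and the tournament $T$ given by "beats" on $W$.

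We denote this set by $\mathrm{EW}_S(Q,T)$. The proof computes it by examining at most three steps of the dynamics.

## 3 Expected Additive DPoA under General Distributions

Fix $m$, $\vec u$, and a distribution $\mu$ with support $S$. Scores and welfare are linear in the histogram $H\in\mathbb Z^S$ of the profile, so we view them as linear forms $s_a$ and $\mathrm{SW}_a$ on $\mathbb R^S$. Define
$$\Delta_{ab}=\mathrm{SW}_a-\mathrm{SW}_b,\qquad M_{ab}(x)=\sum_{R:\,a\succ b}x_R-\sum_{R:\,b\succ a}x_R,\qquad \kappa(x)=\sum_{R\in S}\Big(\frac{x_R^3}{6\mu_R^2}-\frac{x_R}{2\mu_R}\Big).$$
Let $p=\max_a s_a(\mu)$, and call $F=\{a:s_a(\mu)=p\}$ the *front-runners*.

Let $X$ be a centered Gaussian vector with covariance $\operatorname{diag}(\mu)-\mu\mu^{\top}$. It lies in $V=\{x:\sum_R x_R=0\}$. For $W\subseteq F$, let $V_W\subseteq V$ be the subspace on which the forms $s_a$, $a\in W$, agree. Write $\Pr_W$ and $\mathbb E_W$ for the law of $X$ conditioned on these equalities. Put
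$$Y_c=\frac1{|W|}\sum_{a\in W}s_a-s_c\quad(c\in F\setminus W),\qquad C_W=\{Y_c>0\text{ for all }c\in F\setminus W\}.$$
Throughout, $\mathbb E[f;C]$ means $\mathbb E[f\mathbf 1_C]$.

**Pairs.** Let $\mathcal P$ be the set of ordered pairs $(a,b)$ of distinct front-runners with $M_{ba}(\mu)\ge0$. For such a pair take $W=\{a,b\}$ and $d=\mathbf 1\{a>b\}$. Let $Y_0=M_{ba}+s_a-s_b$ be the margin of $b$ among outsiders. Let $I$ consist of $F\setminus W$, together with the index $0$ when $M_{ba}(\mu)=0$. Define
$$C_{ab}=\{Y_i>0\ \ \forall i\in I\},\qquad \Psi_{ab}(y)=\Pr\nolimits_W(Y_i>y_i\ \ \forall i\in I)\quad (y\in\mathbb R^I).$$
The vector $\beta\in\mathbb R^I$ has entries
$$\beta_0=\mathbf 1\{n+d\text{ is even}\},\qquad 
\beta_c=\begin{cases}\mathbf 1\{c<a\}+(1-d)/2,&p<1/3,\\ t_c-(3+d)/2,&p=1/3,\end{cases}$$
where $t_c$ is the least integer $t\ge1+\mathbf 1\{c<a\}$ with $3\mid n+d+t$.

**Triples.** Let $\mathcal Q$ be the set of cyclic shifts of increasing triples of front-runners. These are the possible queues of length three within $F$. For $Q=(c_1,c_2,c_3)\in\mathcal Q$ with underlying set $W$, put
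$$\chi_n(Q)=\begin{cases}1,&p<1/3,\\ 3\cdot\mathbf 1\{3\text{ divides } n+|\{c\in W:c<c_1\}|\},&p=1/3.\end{cases}$$
In the tournament $T(x)$ on $W$, let $a$ beat $b$ if $M_{ab}(\mu)>0$, or if $M_{ab}(\mu)=0$ and $M_{ab}(x)>0$. Put
$$L_Q(x)=\mathrm{SW}_{c_1}(\mu)-\min\{\mathrm{SW}_c(\mu):c\in \mathrm{EW}_S(Q,T(x))\}.$$

**Theorem 1.** *For every $m\ge3$, $\vec u$, and $\mu$,*
$$\mathrm{EADPoA}=A\sqrt n+B_n+O(n^{-1/2}).$$
*If $|F|=1$ or $p=1/2$, then $A=B_n=0$. Otherwise $B_n=B_n^{(2)}+B_n^{(3)}$ and*
$$A=\frac1{\sqrt{4\pi p}}\sum_{(a,b)\in\mathcal P}\Delta_{ab}(\mu)\,\Psi_{ab}(0),$$
$$B^{(2)}_n=\frac1{\sqrt{4\pi p}}\sum_{(a,b)\in\mathcal P}\Big(\mathbb E_W\big[\Delta_{ab}+\Delta_{ab}(\mu)\kappa;\,C_{ab}\big]+\Delta_{ab}(\mu)\,\beta\cdot\nabla\Psi_{ab}(0)\Big),$$
$$B^{(3)}_n=\frac1{2\sqrt3\,\pi p}\sum_{Q\in\mathcal Q}\chi_n(Q)\,\mathbb E_W[L_Q;C_W].$$
*In particular, $B_n$ depends only on $n \bmod 6$, and only on the parity of $n$ unless $p=1/3$.*

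**Proof.** Call $H$ *typical* if $|H-n\mu|\le\sqrt n\ln n$. By Hoeffding's inequality, this fails with probability $e^{-\Omega(\ln^2n)}$. Since $|D^+|\le nu_1$, we may discard atypical profiles.

For large $n$, a typical profile has all its potential winners in $F$ and contains each ranking of $S$ at least three times. Also, $M_{ab}(H)$ has the sign of $M_{ab}(\mu)$ whenever the latter is nonzero.

If $|F|=1$ or $p=1/2$, no agent in such a profile can move. Otherwise we partition by $K$. The loss is zero for $K=1$, Lemma 4 handles $K=2$, and Lemma 5 handles $K\ge3$. ∎

The coefficients have closed forms in the main cases of interest. Appendix A.3 derives the following.

**Corollary 1.** Let $k=|F|\ge2$ and $p<1/2$. In (b) and (c), let $\eta$ be an agent's expected absolute utility difference between two front-runners, given that neither is her top choice.

(a) If $M_{ab}(\mu)\neq0$ for all distinct $a,b\in F$, then
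$$A=-\frac{e_k}{k(k-1)\sqrt p}\sum_{a<b\text{ in }F}\Delta_{ab}(\mu)\operatorname{sgn}M_{ab}(\mu).$$

(b) If $\mu$ is invariant under permutations of $F$, then $A=0$ and
$$B_n=-\eta\,e_k\sqrt{\frac{1-2p}{2\pi p}}.$$
This covers every Plackett–Luce model with tied front-runners. Under IC it gives (1).

(c) If $F=\{a,b\}$ with $a<b$ and $M_{ab}(\mu)=0$, then $A=0$ and
$$B_n=-\frac{2(1-2p)\eta+(-1)^n\Delta_{ab}(\mu)}{2\pi\sqrt{2p(1-2p)}}.$$

For comparison, take $m=3$, $F=\{1,2\}$ and $u_2>u_3$ in (c). For even $n$, the limit is positive exactly when $4\mu_{123}+\mu_{231}+3\mu_{132}>2$. This is the criterion in Table 1 of Kavner and Xia [2024]. Not all entries of that table agree with our formulas. For instance, for odd $n$ we obtain a positive limit when $\mu_{132}-\mu_{231}>2(1-2p)$, where the table lists a negative one. Our proofs use no result of that paper.

Lemmas 4 and 5 rest on three facts. Normalize Lebesgue measure on $V$ and on $V_W$ so that their lattices of integer points have covolume one. The density $\varphi$ of $X$ is proportional to $\exp(-\frac12\sum_R x_R^2/\mu_R)$.

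First, Stirling's formula and the expansion $(1+y)\ln(1+y)=y+y^2/2-y^3/6+O(y^4)$ give, for typical histograms,
$$\Pr(H=n\mu+\sqrt n\,x)=n^{-(|S|-1)/2}\varphi(x)\Big(1+\frac{\kappa(x)}{\sqrt n}+O\Big(\frac{1+|x|^6}{n}\Big)\Big). \tag{2}$$
When summing the right side we may also include atypical integer points, whose total Gaussian weight is negligible.

Second, if $W\subseteq F$ and $|W|=j$, then
$$\int_{V_W}f\varphi=\frac{\iota}{\sqrt j\,(2\pi p)^{(j-1)/2}}\,\mathbb E_W[f],\qquad \iota=\begin{cases}1,&jp<1,\\ j,&jp=1.\end{cases} \tag{3}$$
To see this, consider the $j-1$ score differences from one fixed member of $W$. Their covariance matrix under $X$ has diagonal entries $2p$ and other entries $p$, so its determinant is $jp^{j-1}$. They map $\mathbb Z^S\cap V$ onto a sublattice of $\mathbb Z^{j-1}$ of index $\iota$: the only restriction is that their sum is divisible by $j$ when there are no outsiders.

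Third, we use a midpoint rule, proved in Appendix A.2.

**Claim 1.** Let $\Lambda$ be a lattice of covolume one in a $D$-dimensional space. Let $\ell_i$ be finitely many nonzero, pairwise nonproportional linear forms with discrete images on $\Lambda$. Let $\Lambda'$ be a translate of $\Lambda$, and let $\beta_i=O(1)$ lie midway between consecutive values of $\ell_i$ on $\Lambda'$. If $g$ is a polynomial times a Gaussian density, then, uniformly in $\Lambda'$,
$$n^{-D/2}\sum_{y\in\Lambda':\ \ell_i(y)>\beta_i\,\forall i}g(y/\sqrt n)=\int_{\{\ell_i>\beta_i/\sqrt n\ \forall i\}}g+O(1/n).$$

**Lemma 4 ($K=2$).** If $|F|\ge2$ and $p<1/2$, then $\mathbb E[D^+;K=2]=A\sqrt n+B_n^{(2)}+O(n^{-1/2})$.

**Proof.**

**Step 1: Describe the profiles whose winner changes.** A typical profile has queue $(a,b)$ exactly when
$$s_a-s_b=d,\qquad s_a-s_c\ge1+\mathbf 1\{c<a\}\quad(c\in F\setminus\{a,b\}).$$
By Lemma 1, its loss is $\Delta_{ab}(H)$ if $b$ beats $a$, and zero otherwise. Now $b$ beats $a$ exactly when $M_{ba}(H)\ge1-d$, that is, when $Y_0(H)\ge1$. For typical $H$, this fails if $M_{ba}(\mu)<0$ and holds if $M_{ba}(\mu)>0$. So only pairs in $\mathcal P$, and inequalities indexed by $I$, matter.

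**Step 2: Locate the boundaries.** Consider integer vectors $H$ with sum $n$ and $s_a-s_b=d$.

- If $0\in I$, then $S$ contains outsider rankings on both sides of the pair. Hence $Y_0(H)$ takes exactly the integer values congruent to $n+d$ modulo $2$.
- We have $Y_c=s_a-s_c-d/2$. If $p<1/3$, some ranking in $S$ has its top outside $\{a,b,c\}$, so $s_a-s_c$ takes every integer value. If $p=1/3$, it takes exactly the values congruent to $-n-d$ modulo $3$.

The inequalities of Step 1 therefore read $Y_i(H)>\beta_i$, with each $\beta_i$ midway between consecutive values.

These forms are nonzero and pairwise nonproportional on $V_W$. Indeed, move mass from outsider rankings, in proportion to $\mu$, equally to supporters of $a$ and of $b$. This increases every $Y_c$, and it leaves $Y_0$ unchanged when $0\in I$. Moving mass from supporters of $c$ to supporters of $c'$ changes $Y_c$ and $Y_{c'}$ in opposite directions.

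**Step 3: Sum the local expansion.** Let
$$v_R=\frac{\mu_R}{2p}\big(\mathbf 1\{\mathrm{top}(R)=a\}-\mathbf 1\{\mathrm{top}(R)=b\}\big)$$
and write $H=n\mu+dv+\sqrt n\,x$. Then $\sqrt n\,x$ ranges over a translate of $\mathbb Z^S\cap V_W$ inside $V_W$, and $Y_i(H)=\sqrt n\,Y_i(x)$ for $i\in I$.

Since $\sum_R x_Rv_R/\mu_R=0$ on $V_W$, we have $\varphi(x+dv/\sqrt n)=\varphi(x)(1+O(1/n))$. With $D=|S|-2$, equation (2) shows that the contribution of $H$ is
$$n^{-D/2}\varphi(x)\Big(\sqrt n\,\Delta_{ab}(\mu)+\Delta_{ab}(x)+\Delta_{ab}(\mu)\kappa(x)+O\Big(\frac{1+|x|^7}{\sqrt n}\Big)\Big).$$
By Claim 1 and (3), the total for $(a,b)$ is
$$\frac1{\sqrt{4\pi p}}\Big(\sqrt n\,\Delta_{ab}(\mu)\Psi_{ab}(\beta/\sqrt n)+\mathbb E_W[\Delta_{ab}+\Delta_{ab}(\mu)\kappa;C_{ab}]\Big)+O(n^{-1/2}).$$

Finally, $\Psi_{ab}(y)=\Psi_{ab}(0)+y\cdot\nabla\Psi_{ab}(0)+O(|y|^2)$. This follows from nonproportionality: two boundary slabs of width $O(|y|)$ meet in measure $O(|y|^2)$, and given $Y_i=t$, the probability of the other inequalities is Lipschitz in $t$. Summing over $\mathcal P$ proves the lemma. ∎

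**Lemma 5 ($K\ge3$).** $\mathbb E[D^+;K\ge3]=B_n^{(3)}+O(n^{-1/2})$.

**Proof.** A queue of four or more front-runners fixes at least three independent score differences. By (2) it has probability $O(n^{-3/2})$, so such queues contribute $O(n^{-1/2})$.

Now fix $Q\in\mathcal Q$. It requires $s_c=s_{c_1}-\mathbf 1\{c<c_1\}$ for $c\in W$. These equations have an integer solution with sum $n$ exactly when $\chi_n(Q)\ne0$, and then $\chi_n(Q)$ equals the index $\iota$ in (3). The solutions have the form $H=n\mu+v+\sqrt n\,x$, where $v$ is a fixed vector and $\sqrt n\,x$ ranges over a lattice translate in $V_W$.

Each $Y_c$ is nonzero on $V_W$, as we see by moving mass from supporters of $c$ equally to those of the members of $W$. Each $M_{ab}$ with $a,b\in W$ and $M_{ab}(\mu)=0$ is also nonzero there. Otherwise we could write
$$M_{ab}(x)=\alpha\sum_Rx_R+\sum_{c\in W}\alpha_cs_c(x),\qquad \sum_{c\in W}\alpha_c=0 .$$
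Evaluating at $\mu$ gives $\alpha=0$. Then $\alpha_a=1$ and $\alpha_b=-1$, so the third coefficient is $0$. This is impossible, because $M_{ab}=\pm1$ on every ranking.

Consequently, outside finitely many slabs of width $O(n^{-1/2})$ in $V_W$, a typical solution has queue $Q$ exactly when $x\in C_W$, and its tournament is $T(x)$. By Lemma 3, its loss is then $nL_Q(x)+O(\sqrt n(1+|x|))$.

By (2), the contribution of $Q$ is thus a Riemann sum of mesh $n^{-1/2}$ for $\int_{V_W\cap C_W}L_Q\varphi$, up to $O(n^{-1/2})$. The slabs and the discretization each add an error $O(n^{-1/2})$. Apply (3) with $j=3$ and sum over $Q$. ∎

## 4 Expected Additive DPoA with Many Alternatives

We now assume IC and consider any sequence of instances $(m,n,\vec u)$ such that
$$m\to\infty,\qquad n\ge c_0\,m\ln m,\qquad u_1-u_m\le C_0(u_2-u_m), \tag{4}$$
where $c_0,C_0>0$ are arbitrary constants. The last condition is a uniform version of $u_2>u_m$, without which the limit in (1) is zero. It holds for Borda, veto, and $k$-approval with $2\le k<m$.

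Let $\bar u$ and $\sigma^2$ be the mean and variance of a uniformly chosen entry of $(u_2,\dots,u_m)$. Let $\rho$ be the correlation of this vector with the Borda vector $(m-2,\dots,0)$. With $\eta$ as in (1), Appendix A.4 verifies that
$$\eta=2\rho\sigma\sqrt{\frac m{3(m-2)}},\qquad \sqrt{3/m}\le\rho\le1,\qquad u_1-u_m=O(\sigma\sqrt m). \tag{5}$$

Let $h(y)=(1+y)\ln(1+y)-y$. Define $z>0$ and $q\in(0,1)$ by
$$h(z)=\frac{m\ln m}{n},\qquad q=\frac z{1+z}.$$
Under (4), $z$ is bounded, $q$ is bounded away from $1$, and both are $\Theta(\sqrt{m\ln m/n})$.

**Definition 2 (Gaussian $k$-way tie).** Take independent standard normal variables $\xi_i$, $\xi_i'$ for $i\in[k]$ and $\xi_{ij}$ for $i<j$, and set $\xi_{ji}=-\xi_{ij}$. Give $i$ the welfare $U_i=\rho\xi_i+\sqrt{1-\rho^2}\,\xi_i'$. Let $i$ beat $j$ when $\xi_i-\xi_j+\xi_{ij}>0$. Define
$$g_k(\rho)=-\mathbb E\min\{U_i: i\text{ is not a Condorcet loser}\},\qquad G(q,\rho)=\sum_{k\ge2}(1-q)q^{k-1}g_k(\rho).$$

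**Theorem 2.** *Under IC and (4),*
$$\mathrm{EADPoA}=\sigma\sqrt n\,\big(G(q,\rho)+o(q\rho+q^2)\big). \tag{6}$$
*The function $G(\cdot,\rho)$ has a unique zero $q^*\in(0,1)$. Put*
$$n^*=\frac{m\ln m}{h\big(q^*/(1-q^*)\big)}.$$
*Then $n^*=\Theta(m\ln m/\rho^2)$. For each fixed $\delta>0$ and all sufficiently large $m$,*
$$\mathrm{EADPoA}<0\ \text{ if }n\ge(1+\delta)n^*,\qquad \mathrm{EADPoA}>0\ \text{ if }n\le(1-\delta)n^*.$$

**Proof.** We use Lemmas 6–9 below and measure all contributions in units of $\sigma\sqrt n$.

**Step 1: Evaluate each tie size.** Lemma 7 and Claim 2 give $\mathbb E[1+Z;K=2]=O(q)$, where $Z$ is the variable defined in Lemma 7. Also $\sqrt{m/n}=o(q)$. By Lemmas 8(b) and 9(b), two-way ties therefore contribute
$$(1-q)q\,g_2(\rho)+o(q\rho+q^2).$$

For fixed $k\ge3$, Lemma 7 and Claim 2 give $\Pr(K=k,\,Z>\sqrt m)\le\mathbb E[Z^k]/\sqrt m=o(q^{k-1})$. So when $q\ge1/m$, Lemmas 8(b), 9(a) and 9(c) show that $k$-way ties contribute
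$$(1-q)q^{k-1}g_k(\rho)+o(q^{k-1}).$$

**Step 2: Bound the larger ties.** By Lemma 9(a), ties larger than $k$ contribute $O(\mathbb E[\sqrt K;K>k])$. By Lemma 8(a), this is $O(q^k)$ for fixed $k$. It is also $O(\mathbb E[K]/\sqrt k)=O(k^{-1/2})$ uniformly in $k$. The tail of the series $G$ obeys both bounds, by Lemma 6.

Passing to subsequences leaves three cases.

- If $q<1/m$, truncate at $k=2$. The error $O(q^2)$ is $o(q\rho)$ by (5).
- If $q\ge1/m$ and $q\to0$, truncate at $k=3$.
- If $q$ is bounded away from $0$, let $m\to\infty$ and then $k\to\infty$.

This proves (6).

**Step 3: Determine the sign.** Write
$$G=(1-q)\,q\,\big(\Gamma(q)-|g_2(\rho)|\big),\qquad \Gamma(q)=\sum_{k\ge3}q^{k-2}g_k(\rho).$$
By Lemma 6, $\Gamma(0)=0$, $\Gamma'\ge\gamma$, and $\Gamma(q)\ge\gamma q/(1-q)$. Hence there is a unique zero $q^*$, and it is bounded away from $1$ uniformly in $\rho$. On that range $\Gamma(q)=\Theta(q)$, so $q^*=\Theta(\rho)$. This gives the order of $n^*$.

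If $n/n^*\notin(1-\delta,1+\delta)$, then $q/q^*$ is bounded away from $1$. Thus
$$|G|\ge\gamma(1-q)\,q\,|q-q^*|=\Omega(q^2+q\rho),$$
which dominates the error in (6). The sign of $G$ is that of $q-q^*$, and hence that of $n^*-n$. ∎

**Example 2.** For Borda utilities $\rho=1$, so $n^*$ is an absolute constant times $m\ln m$.

If $\rho\to0$, then $q^*\sim|g_2(\rho)|/g_3(0)$ and $n^*\sim3\pi g_3(0)^2\,m\ln m/\rho^2$. At $\rho=0$, welfare is independent of the tournament. Three alternatives form a cycle with Guilbaud's probability $\omega=\frac14-\frac3{2\pi}\arcsin\frac13$, so
$$g_3(0)=(1-\omega)e_2+\omega e_3=(1+\omega/2)/\sqrt\pi .$$
Veto and $2$-approval utilities both have $\rho^2=3/m$. For them,
$$n^*\sim(1+\omega/2)^2\,m^2\ln m\approx1.09\,m^2\ln m .$$

We now prove the four lemmas.

**Lemma 6.** Each $g_k$ is continuous on $[0,1]$, and $g_2(\rho)=-\rho\sqrt{2/(3\pi)}$. There is an absolute $\gamma>0$ with $\gamma\le g_k(\rho)\le\sqrt k$ for all $k\ge3$.

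**Proof.** The tournament does not depend on $\rho$, so continuity follows by dominated convergence. The upper bound follows from $\mathbb E\max_i|U_i|\le\sqrt k$.

For $k=2$, let $N=(\xi_1-\xi_2+\xi_{12})/\sqrt3$. Then
$$g_2=-\tfrac12\,\mathbb E[(U_1-U_2)\operatorname{sgn}N]=-\frac{\rho}{\sqrt3}\sqrt{\frac2\pi}.$$

At most one alternative is a Condorcet loser, so the minimum in Definition 2 is at most the second smallest $U_i$. For $k\ge4$, this bounds $g_k$ below by the expected second largest of four standard normal variables, which is positive.

For $k=3$, the second smallest value has mean zero. The minimum is strictly smaller on the event of a cycle, which has positive probability. So $g_3>0$ on $[0,1]$, and compactness gives a uniform bound. ∎

The next identity is exact for all $m$ and $n$.

**Lemma 7.** Under IC, let $Z=m\,s(c_1)/n-1\ge0$, and let $J$ be the number of potential winners with score $s(c_1)-1$. For every $i\ge1$,
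$$\Pr(K>i)=\mathbb E[Z-J/n;\,K=i]. \tag{7}$$
Moreover, for every nonnegative nondecreasing function $f$,
$$\mathbb E[f(Z);K>i]\le\mathbb E[f(Z)Z^i]. \tag{8}$$

**Proof.** We may assume $i\le m$. A superscript minus refers to the first $n-1$ agents.

Adding a vote to the $i$-th member of the queue is a bijection from score vectors of total $n-1$ with queue length at least $i$ to score vectors of total $n$ with queue length exactly $i$. Its inverse removes a vote from the winner. The ratio of the first vector's probability to the second's is $m\,s(c_1)/n=1+Z$. So, writing $E_t=\{K=i,\ s(c_1)\ge t\}$,
$$\Pr\big(K^-\ge i,\ s^-(c_i^-)\ge t-1\big)=\mathbb E[1+Z;E_t]. \tag{9}$$

We split the event $\{K\ge i,\ s(c_1)\ge t\}$ into two parts.

*The part with $K^-<i$.* Removing a vote shortens the queue only if the vote belongs to a potential winner other than $c_1$, and it then shortens the queue by one. So this part consists of the profiles in $E_t$ whose last agent votes for one of $c_2,\dots,c_i$. By exchangeability its probability is
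$$\mathbb E\Big[\frac{(i-1)s(c_1)-J}{n};E_t\Big]=\mathbb E\Big[\frac{i-1}m(1+Z)-\frac Jn;E_t\Big].$$

*The part with $K^-\ge i$.* Here $K\ge i$ exactly when the last vote avoids $c_1^-,\dots,c_{i-1}^-$. In that case $s(c_1)\le s^-(c_i^-)+1$. By (9), this part has probability at most
$$\Big(1-\frac{i-1}m\Big)\mathbb E[1+Z;E_t],$$
with equality when $t=0$.

Adding the two parts and subtracting $\Pr(E_t)$ gives
$$\Pr(K>i,\ s(c_1)\ge t)\le\mathbb E[Z-J/n;E_t],$$
with equality when $t=0$. This proves (7).

Nonnegative combinations over $t$ give $\mathbb E[f(Z);K>i]\le\mathbb E[f(Z)Z;K>i-1]$. Since $f(Z)Z$ is again nonnegative and nondecreasing, iteration proves (8). ∎

To apply the identity we need concentration of $Z$, proved in Appendix A.5.

**Claim 2.** Under (4), for fixed $j\ge0$ and $\delta\in(0,1)$ and all large $m$,
$$\mathbb E[Z^j]=O(z^j),\qquad \mathbb E[(Z-z)_+Z^j]=o(z^{j+1}),\qquad \Pr(Z<(1-\delta)z)\le e^{-m^{\delta/2}}.$$

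**Lemma 8.** Under (4):

(a) $\mathbb E[(K-i)_+]=O(q^i)$ for each fixed $i\ge1$.

(b) $\Pr(K=k)\sim(1-q)q^{k-1}$ for $k=2$, and for every fixed $k$ if $q\ge1/m$.

**Proof.** By (7) and (8),
$$\mathbb E[(K-i)_+]=\sum_{j\ge i}\Pr(K>j)\le\mathbb E[Z;K\ge i]\le\mathbb E[Z^i],$$
which proves (a).

For (b), suppose $i=1$ or $q\ge1/m$. By (8) and Claim 2, $\mathbb E[(Z-z)_+;K=i]=o(z^i)$. For every fixed $\delta\in(0,1)$,
$$\mathbb E[(z-Z)_+;K=i]\le\delta z\Pr(K\ge i)+ze^{-m^{\delta/2}}=(O(\delta)+o(1))z^i.$$
Also, $J/n\le i/n=o(z)$ on $\{K=i\}$. So (7) gives $\Pr(K>i)=z\Pr(K=i)+o(z^i)$, or equivalently
$$\Pr(K>i)=q\Pr(K\ge i)+o(q^i).$$
By induction, $\Pr(K>i)\sim q^i$. Taking differences proves (b) when $q\ge1/m$. When $q<1/m$, combine the case $i=1$ with $\Pr(K>2)=O(q^2)$. ∎

**Lemma 9.** Let $\vec t$ be the vector of top choices, which determines $Q$ and $Z$. Under (4), uniformly in $\vec t$:

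(a) $\mathbb E[(D^+)^2\mid\vec t\,]=O(\sigma^2nK)$.

(b) If $K=2$, then $\mathbb E[D^+\mid\vec t\,]=\sigma\sqrt n\,g_2(\rho)\big(1+O(\frac{1+Z}m)\big)+O(\sigma\sqrt m)$.

(c) If $K=k\ge3$ is fixed and $Z\le\sqrt m$, then $\mathbb E[D^+\mid\vec t\,]=\sigma\sqrt n\,(g_k(\rho)+o(1))$.

**Proof.** Given $\vec t$, the agents rank their remaining alternatives independently and uniformly. So $\mathrm{SW}_a$ has mean $n\bar u+s(a)(u_1-\bar u)$ and variance at most $n\sigma^2$. By (5), the means of potential winners differ by $O(\sigma\sqrt m)$. Bounding the largest squared deviation by the sum of all $K$ squared deviations proves (a).

For (b), let the queue be $(a,b)$. The outsider margin $Y_0$ is a sum of $n'=n-s(a)-s(b)$ independent fair signs. As in Lemma 4, $D^+=\Delta_{ab}\mathbf 1\{Y_0\ge1\}$. Given these signs, $\Delta_{ab}$ has mean $d(u_1-\bar u)-\eta Y_0$. Now use
$$\mathbb E[(Y_0)_+]=\sqrt{n'/(2\pi)}+O(1),\qquad n'/n=1-O((1+Z)/m),$$
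together with (5).

For (c), take any sequence of admissible $\vec t$ and pass to a subsequence on which $\rho$ converges. All but $o(n)$ agents are outsiders. Each potential winner has at least $n/m-1\to\infty$ supporters. Hence the profile is rich with probability tending to one.

For one outsider, let $w_i$ be her utility for $c_i$, minus $\bar u$, divided by $\sigma$. Let $\varepsilon_{ij}=\pm1$ record whether she prefers $c_i$ to $c_j$. These variables have mean zero and variance one. For distinct indices,
$$\mathbb E[w_iw_j]=-\frac1{m-2},\qquad \mathbb E[w_i\varepsilon_{ij}]=\frac\eta{2\sigma}=\frac\rho{\sqrt3}+o(1),\qquad \mathbb E[\varepsilon_{ij}\varepsilon_{il}]=\frac13,$$
and $\mathbb E[w_l\varepsilon_{ij}]=\mathbb E[\varepsilon_{ij}\varepsilon_{ll'}]=0$. In the limit, these are the covariances of the variables $U_i$ and $(\xi_i-\xi_j+\xi_{ij})/\sqrt3$.

Since $|w_i|\le\sqrt m=o(\sqrt n)$, the Lindeberg central limit theorem applies to the sums over outsiders. The other agents are negligible. They add mean $O(1)$ and variance $o(n)$ to each margin, and mean $O(\sigma\sqrt m)$ and variance $o(\sigma^2n)$ to each welfare difference.

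The limiting margins are almost surely nonzero. By Lemma 2 and the continuous mapping theorem, $D^+/(\sigma\sqrt n)$ converges in law to
$$U_1-\min\{U_i:i\text{ is not a Condorcet loser}\}.$$
Part (a) gives convergence of the means, and $\mathbb E[U_1]=0$. ∎

## 5 Conclusions and Future Work

For any fixed number of alternatives and any i.i.d. preferences, Theorem 1 gives every nonvanishing term of the EADPoA. Theorem 2 shows that the welfare gain under IC depends on the electorate being large relative to the number of alternatives, and it identifies the size at which the sign changes. Below that size, large ties are frequent enough for an adversarial order of moves to outweigh the gain from two-way ties.

Several questions remain. Theorem 2 does not cover $n=o(m\ln m)$ or distributions other than IC. When $A=B_n=0$, Theorem 1 gives only the bound $O(n^{-1/2})$, although faster decay is known in some cases [Kavner and Xia, 2024]. It would also be interesting to determine the welfare effect when agents move in a random order.

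## A Deferred Proofs

### A.1 Proofs of Lemmas 1–3

**Lemma 1.** After the step, the largest adjusted score is the old value of $\tilde s(c_i)$ plus one. An alternative with unchanged score is therefore in the new queue exactly when it preceded $c_i$. The new adjusted score of $x$ is below $\tilde s(c_1)-1<\tilde s(c_i)$, in old values, so $x$ is excluded. This proves (a). Since $x\neq c_1$, at least two members remain.

An agent voting for a member of the queue always prefers it to the other members. This holds initially, and (a) shows that each step preserves it.

At equilibrium, consider an agent who prefers $c_i$ to $c_1$. She does not vote for $c_1$. She must then vote for $c_i$, since otherwise she could move. So at most $s(c_i)$ agents prefer $c_i$ to $c_1$, while at least $s(c_1)$ have the opposite preference. As $\tilde s(c_1)>\tilde s(c_i)$, alternative $c_1$ beats $c_i$. ∎

**Lemma 2.** Lemma 1(b) excludes a Condorcet loser. For the converse, it suffices to reach a queue consisting of any prescribed pair, since the member that beats the other then wins.

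An outsider who switches to the last member of the queue rotates the queue without shortening it. While the length is at least three, choose a member $x$ outside the prescribed pair and rotate until $x$ is second. Let $y$ be last.

By richness, some agent ranks $x$ first and $y$ next within $W$. She has not moved, since we have used only outsiders and supporters of deleted alternatives. Her switch to $y$ deletes exactly $x$. The whole procedure takes fewer than $K^2$ rotations, so unused outsiders are always available. ∎

**Lemma 3.** First suppose that each member of $W$ is some outsider's favorite in $W$. After zero, one, or two rotations, any prescribed pair occupies the first two places. An outsider's switch to the second place leaves exactly that pair. Thus $\mathrm{EW}(P)$ is $W$ without its Condorcet loser.

Now suppose otherwise. A step that preserves length three is a rotation by an outsider who has not yet moved. Three rotations would require three different favorites. So within three steps, every sequence either stops or reaches a pair, whose winner is given by $T$.

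Before each of these steps, at most two agents have moved, so every ranking in $S$ has a holder who has not moved. The possible steps, described by the movers' rankings and votes, therefore depend only on $S$, $Q$, and the preceding steps. ∎

### A.2 Proof of Claim 1

Put $g_n(y)=n^{-D/2}g(y/\sqrt n)$. Tile space by translates of a fundamental parallelepiped, centered at the points of $\Lambda'$. Let $f_i$ be the indicator of the union of cells whose centers satisfy $\ell_i>\beta_i$. Let $f_i^0=\mathbf 1\{\ell_i>\beta_i\}$.

The linear Taylor term of $g_n$ integrates to zero on each cell. Hence the sum in the claim equals $\int g_n\prod_if_i+O(1/n)$.

Each difference $f_i-f_i^0$ is supported in a slab of bounded width. The integral of $|g_n|$ over the intersection of two nonparallel slabs of this kind is $O(1/n)$. Expanding the product, it therefore suffices to show that for each $i$,
$$\int g_n\,(f_i-f_i^0)\prod_{j\ne i}f_j^0=O(1/n).$$

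The difference $f_i-f_i^0$ is periodic under $\Lambda\cap\ker\ell_i$, a lattice of rank $D-1$. Tile its slab by bounded fundamental boxes for this lattice. Choose $y_0,y_1\in\Lambda'$ on the two levels of $\ell_i$ adjacent to $\beta_i$. The reflection $y\mapsto y_0+y_1-y$ preserves $\Lambda'$ and negates $f_i-f_i^0$ almost everywhere. So the difference integrates to zero on each box.

Boxes that meet another hyperplane $\{\ell_j=\beta_j\}$ contribute $O(1/n)$ in total. On every other box, $\prod_{j\ne i}f_j^0$ is constant, so we may subtract a constant from $g_n$. The box then contributes $O(\sup|\nabla g_n|)$, with the supremum taken over the box. Along the slab, these bounds sum to
$$O\big(n^{(D-1)/2}\cdot n^{-(D+1)/2}\big)=O(1/n).\qquad∎$$

### A.3 Proof of Corollary 1

The differences of the variables $s_a(X)$, $a\in F$, have the same law as the differences of independent $N(0,p)$ variables. Let $\Phi$ be the standard normal distribution function. For $|W|=2$,
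$$\frac{\Pr_W(C_W)}{\sqrt{4\pi p}}=\frac1{\sqrt p}\int(\Phi')^2\Phi^{k-2}=\frac{e_k}{k(k-1)\sqrt p}, \tag{10}$$
where the last equality is integration by parts in $e_k=k\int x\,\Phi'(x)\Phi(x)^{k-1}dx$. This proves (a).

Suppose next that $M_{ab}(\mu)=0$. Then $Y_0(X)$ has variance $1-2p$ and is independent of $s_a(X)-s_b(X)$. Its covariance with $\Delta_{ab}(X)$ is $-(1-2p)\eta$. Hence
$$\mathbb E_W[\Delta_{ab};Y_0>0]=-\eta\sqrt{\frac{1-2p}{2\pi}}. \tag{11}$$

In (b), symmetry gives $M_{ab}(\mu)=\Delta_{ab}(\mu)=0$ on $F$, so $A=B_n^{(3)}=0$. Exchanging $a$ and $b$ negates $(\Delta_{ab},Y_0,s_a-s_b)$ and fixes every $Y_c$. These two Gaussian families are therefore independent. Multiply (10) by (11) and sum over the $k(k-1)$ ordered pairs.

In (c), both orders of the pair have $\Psi(0)=1/2$, so $A=0$. Both also have $\Psi'(0)=-1/\sqrt{2\pi(1-2p)}$. Their boundary terms sum to $-(-1)^n\Delta_{ab}(\mu)/\sqrt{2\pi(1-2p)}$.

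The terms involving $\kappa$ cancel. Indeed, the events $\{s_a=s_b,\ Y_0\ge1\}$ and $\{s_a=s_b,\ -Y_0\ge1\}$ have equal probability, because outsiders' signs are fair. Expanding both probabilities by (2) and Claim 1 gives $\mathbb E_W[\kappa;Y_0>0]=\mathbb E_W[\kappa;Y_0<0]$. Adding twice (11) to the boundary terms and dividing by $\sqrt{4\pi p}$ proves (c). ∎

### A.4 Proof of Equation (5)

Let
$$\Sigma=\sum_{2\le i<j\le m}(u_i-u_j)=\sum_{i=2}^m(m+2-2i)u_i .$$
The weights $m+2-2i$ have mean zero and variance $m(m-2)/3$. Thus $\Sigma=(m-1)\rho\sigma\sqrt{m(m-2)/3}$, and dividing by $\binom{m-1}2$ gives the formula for $\eta$.

Since $\Sigma\ge(m-2)(u_2-u_m)$,
$$(m-1)^2\sigma^2=\sum_{2\le i<j\le m}(u_i-u_j)^2\le(u_2-u_m)\Sigma\le\frac{\Sigma^2}{m-2}.$$
This gives $\rho^2\ge3/m$. Finally, $|u_i-\bar u|\le\sigma\sqrt m$ for $i\ge2$, so (4) gives $u_1-u_m\le2C_0\sigma\sqrt m$. ∎

### A.5 Proof of Claim 2

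Let $\lambda=n/m$. The function $h$ is convex with $h(0)=0$. For $t\ge1$, the Chernoff bound and a union bound give
$$\Pr(Z\ge tz)\le me^{-\lambda h(tz)}\le m^{1-t}.$$
Integrating this tail proves both moment estimates.

For the lower tail, let $y=(1-\delta)z$. Since $\lambda z^2=\Theta(\ln m)\to\infty$, every integer $x$ between $\lambda(1+y)$ and $\lambda(1+y)+\sqrt\lambda$ has the form $\lambda(1+y')$ with $y'=(1-\delta+o(1))z$. Stirling's formula and convexity give
$$\Pr(s(1)=x)=\Omega(\lambda^{-1/2})\exp\big(-\lambda h(y')-O(\lambda z^2/m)\big)\ge\lambda^{-1/2}m^{-1+\delta-o(1)}.$$
Summing over these integers yields $\Pr(s(1)\ge\lambda(1+y))\ge m^{-1+\delta-o(1)}$.

Multinomial counts satisfy $\Pr(s(a)<t\text{ for all }a)\le\prod_a\Pr(s(a)<t)$ [Mallows, 1968]. Therefore, for large $m$,
$$\Pr(Z<y)\le\exp\big(-m^{\delta-o(1)}\big)\le e^{-m^{\delta/2}}.\qquad∎$$
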